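\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,array,longtable}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Avoiding Real Powers Over the Natural Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\maketitle

\begin{abstract}
For a real number $\alpha \geq 2$, we study the lexicographically least infinite word over $\N$ that avoids all powers of exponent at least $\alpha$, or all powers of exponent greater than $\alpha$. Guay-Paquet and Shallit proved that for $\alpha = 2$ both words are generated by iterating a morphism. We show that this holds if and only if $\alpha$ is an integer. Part of the structure survives for every $\alpha$: each letter $k \leq \alpha-1$ occurs, and the prefix before its first occurrence is a palindrome. The same construction gives the entire word when we forbid $n$th powers continued for $c$ further letters, overlaps being the case $n=2$, $c=1$. Finally, we show that the word for exponents at least $5/2$, whose first million letters were known to lie in $\{0,1,2\}$, contains the letter 3.
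\end{abstract}

\section{Introduction}

A nonempty word of length $m$ and least period $p$ is a power of \emph{exponent} $m/p$. For example, \texttt{murmur} has exponent $2$ and \texttt{alfalfa} has exponent $7/3$. Over the alphabet $\N$ of natural numbers, powers can be avoided greedily: we always append the least letter that creates no forbidden factor, and some letter is always available. If we forbid all exponents $\geq \alpha$, the result is the lexicographically least infinite word with this property, which we call $\w_\alpha$. If we forbid all exponents $> \alpha$, we call it $\w_{\alpha^+}$.

Guay-Paquet and Shallit \cite{GS} showed that the squarefree word $\w_2$ and the overlap-free word $\w_{2^+}$ are generated by iterating morphisms, and remarked that their proofs extend to $\w_n$ and $\w_{n^+}$ for integers $n$. They asked which other patterns lead to a morphism, and reported that the first million letters of $\w_{5/2}$ are at most 2. Rowland and Shallit \cite{RS} then described $\w_{3/2}$. Later work of Pudwell and Rowland \cite{PR} and of Rowland and Stipulanti \cite{RSt} treats many rationals $a/b$ in the variant where only exact $a/b$-powers are forbidden. For $a/b \geq 2$ in lowest terms, that variant simply gives $\w_a$ again \cite{PR}. (For squarefree words with a prescribed prefix, see \cite{B}.) We are not aware of any earlier theorem on the structure of $\w_\alpha$ for a non-integer $\alpha > 2$.

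Here we consider all exponents $\alpha \geq 2$ at once. Our starting point is a symmetry that the greedy algorithm has no evident reason to possess. For instance,
\[\w_{7/2} = 0001000100010100010001000\,2\cdots,\]
and the part before the first 2 is a palindrome. Guay-Paquet and Shallit derived such palindromes for overlaps from their morphism. In Section~\ref{levels} we explain them without a morphism, by building a hierarchy of periodic words on which the algorithm can be run backwards. It follows in Section~\ref{pal} that \emph{every letter $k \leq \alpha-1$ occurs in $\w_\alpha$, and first occurs after a palindrome}. The hierarchy also determines the whole word for a two-parameter family of patterns containing the overlaps.

In Section~\ref{morphisms} we complete the theorem of Guay-Paquet and Shallit to a classification: \emph{among exponents at least 2, the word is generated by iterating a morphism exactly for $n$ and $n^+$}. In Section~\ref{fivehalves} we show that \emph{$\w_{5/2}$ is not a word over $\{0,1,2\}$}; its first 3 is at position $767\,195\,407$. We do not settle whether it has infinitely many distinct letters.

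\section{Notation}

Finite and right-infinite words are indexed from 1, and two-sided words by $\Z$. We write $x[s..t]$ for the factor $x[s] \cdots x[t]$, and $\epsilon$ for the empty word. The words $y^{-1}w$ and $wy^{-1}$ are obtained from $w$ by deleting a prefix or a suffix $y$. The word $x+e_s$ is obtained from $x$ by adding 1 to the letter at position $s$. The \emph{reflection} of a two-sided word $x$ has the letter $x[-i]$ at position $i$.

Let $f$ be an integer-valued function with $f(p) \geq 2p$ for all $p \geq 1$. A word is \emph{forbidden} if its length is $f(p)$, where $p$ is its least period, and $\w_f$ is the lexicographically least infinite word over $\N$ with no forbidden factor. We get $\w_\alpha$ from $f(p) = \lceil \alpha p \rceil$ and $\w_{\alpha^+}$ from $f(p) = \lfloor \alpha p \rfloor + 1$. We call both $\alpha$ and $\alpha^+$ \emph{exponents} of value $\alpha$, and refer to the value in inequalities. If $x$ is a two-sided word of least period $p(x)$, we abbreviate $f(p(x))$ to $f(x)$.

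If $d < w[t]$, a \emph{witness} for $(t,d)$ is a forbidden word of the form $w[s..t-1]\,d$. Following \cite{GS}, we call $w$ \emph{irreducible} if every such pair has a witness. The prefixes of $\w_f$ are exactly the finite irreducible words with no forbidden factor. An infinite word beginning with 0 is \emph{generated by iterating} a morphism $\varphi \colon \N^* \to \N^*$ if the words $\varphi^j(0)$ are prefixes of it with lengths tending to infinity. We allow $\varphi$ to erase letters.

We use the theorem of Fine and Wilf \cite{FW}: a word with periods $p$ and $q$ and length at least $p+q-\gcd(p,q)$ has period $\gcd(p,q)$. In particular, distinct two-sided words of periods $p$ and $q$ agree on at most $p+q-2$ consecutive positions, and every factor of length $f(x)$ of a periodic word $x$ is forbidden.

\section{Levels of words}
\label{levels}

Given sets $\X_0, \ldots, \X_h$ of two-sided words, the \emph{level} $\lambda(u)$ of a nonempty finite word $u$ is the least $j$ such that $u$ is a factor of a word in $\X_j$. If there is none, we regard $\lambda(u)$ as larger than $h$. We put $\lambda(\epsilon) = -1$.

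\begin{definition}\label{tower}
A \emph{tower} of height $h$ is a sequence $\X_0, \ldots, \X_h$ of finite sets of periodic two-sided words, each closed under shifts and reflection, such that $\X_0$ consists of the zero word and the following hold for $1 \leq j \leq h$.
\begin{enumerate}[(a)]
\item
If $x,x' \in \X_j$ and $x[s..t] = x'[s..t]$ has level $j$, then $x = x'$.
\item
Each $x \in \X_j$ has a sequence of \emph{runs} $(z_i,s_i,t_i)_{i \in \Z}$, with
\[z_i \in \X_{j-1}, \qquad t_i = s_i + f(z_i), \qquad s_i < s_{i+1} \leq t_i < t_{i+1},\]
such that $x = z_i + e_{s_i} + e_{t_i}$ on $[s_i,t_i]$ and $x[s_{i+1}..t_i]$ has level $j$. Every triple $(z,s,s+f(z))$ with $z \in \X_{j-1}$ is a run of exactly one $x \in \X_j$.
\item
With $s = s_{i+1}$ and $t = t_i$, the words $z_i[s..t]$ and $z_{i+1}[s..t]$ have level $j-1$, while $z_i[s+1..t]$ and $z_{i+1}[s..t-1]$ have smaller level.
\end{enumerate}
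\end{definition}

We refer to (a), which is trivial for $j=0$, as \emph{rigidity}. In (b), any interval either lies in the interior $(s_i,t_i)$ of a run or contains some $[s_{i+1},t_i]$. So the interiors of the runs are the maximal intervals on which $x$ has level less than $j$, and the runs are determined by $x$. If $(z,s,t)$ is a run of $x$, then $f(z)-1 \leq p(x)+p(z)-2$ by the theorem of Fine and Wilf. As $f(z) \geq 2p(z)$, this gives $p(z) < p(x)$, and hence
\begin{equation}\label{grow}
f(z) < 2p(x) \leq f(x).
\end{equation}

\begin{lemma}\label{raise}
In a tower of height $h$, adding 1 to the first or the last letter of a word of level at most $h$ strictly increases its level.
\end{lemma}

\begin{proof}
By reflection, it is enough to treat the last letter. Fix a word $u$, and let $E$ be the set of letters $d$ with $\lambda(ud) \leq h$. Call $d \in E$ \emph{basic} if $\lambda(ud) = \max(\lambda(u),0)$. At most one letter is basic: this is rigidity if $u \neq \epsilon$, and is clear otherwise.

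Suppose $d \in E$ is not basic. Write $ud = x[s..t]$ with $x \in \X_j$ and $j = \lambda(ud) \geq 1$, and take the last run of $x$ with $s_i < s$. Since $ud$ has level $j$, we have $t_i \leq t$. Since $u$ has smaller level, it does not contain $x[s_{i+1}..t_i]$, so $t_i = t$. Thus $u \cdot (d-1) = z_i[s..t]$ has level less than $j$.

In particular, the least element of $E$ is basic. So if $d$ and $d+1$ are both in $E$, then $d+1$ is not basic, and $\lambda(ud) < \lambda(u \cdot (d+1))$.
\end{proof}

\begin{theorem}\label{exists}
There is a tower of infinite height in which the largest letter occurring in $\X_j$ is $j$, for every $j$.
\end{theorem}

\begin{proof}
Taking for $\X_1$ the two-sided repetitions of $0^{f(1)-1}1$ gives a tower of height 1. Suppose we have reached height $j \geq 1$.

Call $(z,s,t)$ a \emph{junction} if $z \in \X_{j-1}$, $s \leq t < s+f(z)$, and $z[s..t]$ has level $j-1$. Its \emph{left word} $x$ and its \emph{right word} $y$ are the words of $\X_j$ having the runs $(z,s,s+f(z))$ and $(z,t-f(z),t)$, respectively. Then
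\begin{equation}\label{square}
x = z + e_s \quad\text{and}\quad y = z + e_t \qquad \text{on } [s,t].
\end{equation}
Consider a word of $\X_j$ with runs $(z_i,s_i,t_i)$. By (c), the triple $(z_i,s_i,t)$ is a junction exactly when $t_{i-1} \leq t < t_i$, and $(z_i,s,t_i)$ is a junction exactly when $s_i < s \leq s_{i+1}$. Hence both $(z,s,t) \mapsto (x,t)$ and $(z,s,t) \mapsto (y,s)$ are bijections from the set of junctions to $\X_j \times \Z$.

Now define the \emph{successor} of $(x,r) \in \X_j \times \Z$ as follows: take the junction $(z,s,t)$ with left word $x$ and $t = r+f(x)$, and return $(y,s)$, where $y$ is its right word. This is a permutation of $\X_j \times \Z$ that commutes with shifts. Let $(x_i,s_i)_{i\in\Z}$ be an orbit, and put $t_i = s_i + f(x_i)$. By \eqref{grow}, we have $s_i < s_{i+1} \leq t_i < t_{i+1}$. Define a word $w$ by
\[w = x_i + e_{s_i} + e_{t_i} \qquad \text{on } [s_i,t_i].\]
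By \eqref{square}, consecutive prescriptions agree where they overlap, so all of them do. Let $\X_{j+1}$ be the set of words obtained from the orbits. There are finitely many pairs $(x,r)$ up to shifts, so these words are periodic and finite in number. Reflection exchanges left and right words and reverses the orbits, so it preserves $\X_{j+1}$.

It remains to check (a)--(c). At a junction, Lemma~\ref{raise} and \eqref{square} show that $x[s..t]$ and $y[s..t]$ have level $j$, while $x[s+1..t]$ and $y[s..t-1]$ are factors of $z$. This is (c). A second application of Lemma~\ref{raise} shows that $w[s..t]$ has level $j+1$, and (b) follows. If two words of $\X_{j+1}$ agree on an interval of level $j+1$, they agree on a minimal such interval $[s,t]$, which comes from a junction in each of them. The two left words agree on $[s,t]$, where they have level $j$, so they are equal. The orbits therefore coincide, which proves (a).

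Finally, the letters of $\X_{j+1}$ are at most $j+1$, and a junction $(z,0,0)$ with $z[0] = j-1$ produces the letter $j+1$.
\end{proof}

\section{Palindromic prefixes}
\label{pal}

We fix the tower of Theorem~\ref{exists}. The letter $k$ has level $k$, so by rigidity there is exactly one word $x_k \in \X_k$ with $x_k[0] = k$. It equals its reflection, and it is invariant under any shift that takes one occurrence of $k$ to another. Hence $x_k$ is the two-sided repetition of $A_k k$, where $A_k$ is a \emph{palindrome} over $\{0,\ldots,k-1\}$. We now compare $A_k k$ with $\w_f$.

\begin{lemma}\label{irred}
For all $k \in \N$, the word $A_k k$ is irreducible.
\end{lemma}

\begin{proof}
We show by induction on $j$ that if $x \in \X_j$ and $d < x[t]$, then $(t,d)$ has a witness $ud$ with $\lambda(u) < j$. This suffices, since for $x = x_k$ the word $u$ cannot contain $k$.

The claim is vacuous for $j=0$. For $j \geq 1$, choose the run with $t_{i-1} < t \leq t_i$. If $d = z_i[t]$, then $t = t_i$, and $z_i[s_i+1..t]$ is a suitable witness. Otherwise $d < z_i[t]$, and by induction there is a witness $ud$ in $z_i$ with $\lambda(u) < j-1$. By (c), the word $u$ does not contain $z_i[s_i..t_{i-1}]$. So it starts after $s_i$, and $ud$ is a witness in $x$ too.
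\end{proof}

\begin{lemma}\label{own}
If $x \in \X_m$, then no factor of $x$ of length $f(x)$ occurs in any $A_k k$.
\end{lemma}

\begin{proof}
Suppose such a factor $F$ occurs in $A_k k$. By \eqref{grow}, it has level $m$, so $m \leq k$. If $m = k$, then $x$ is a shift of $x_k$ by rigidity, and $F$ is longer than $A_k k$. If $m < k$, then $F$ lies in the interior of a run of $x_k$. Descending one level at a time, we find it in the interior of a run $(z,s,t)$ with $z \in \X_m$. By rigidity $z$ is a shift of $x$, so this interior has length only $f(x)-1$.
\end{proof}

\begin{theorem}\label{palindrome}
If $f(p) \geq (k+1)p$ for all $p$, then $A_k k$ is a prefix of $\w_f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{irred}, we need only rule out a forbidden factor $F$ of $A_k k$. Let $p$ be its least period. For $0 \leq i \leq k$, let $F_i$ be $F$ without its first $ip$ letters. These words have length at least $p$, and
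\[k \geq \lambda(F_0) \geq \cdots \geq \lambda(F_k) \geq 0.\]
If $\lambda(F_k) = 0$, then $F$ consists of zeros, contrary to Lemma~\ref{own}. Otherwise $\lambda(F_i) = \lambda(F_{i+1}) = m$ for some $i$ and $m$. Take $x \in \X_m$ containing $F_i$. The word $F_{i+1}$ is both a prefix and a suffix of $F_i$, so $x$ has period $p$ by rigidity. Then $F$ is a factor of $x$ of length $f(x)$, again contrary to Lemma~\ref{own}.
\end{proof}

\begin{corollary}
For every exponent $\alpha \geq 2$, each letter $k \leq \alpha-1$ occurs in $\w_\alpha$, and the prefix before its first occurrence is a palindrome.
\end{corollary}

\begin{remark}
The bound $\alpha-1$ cannot be replaced by $\alpha$, since the prefix of $\w_{5/2}$ before the first 2 is $00100101100100110010011$.
\end{remark}

For some patterns, no bound on $k$ is needed. The case $n=2$, $c=1$ of the next result is the overlap-free word of \cite{GS}.

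\begin{theorem}\label{affine}
Let $f(p) = np+c$, with integers $n \geq 2$ and $c \geq 1$. Then $A_k k$ is a prefix of $\w_f$ for all $k$, and its length $p_k$ satisfies $p_0 = 1$ and $p_{k+1} = (k+1)np_k + c$.
\end{theorem}

\begin{proof}
Put $W = 0^{c-1}$. We show by induction that $aWb$ is a factor of $x_k$ of level $k$ whenever $a+b = k$. This is clear for $k=0$. Given $a+b = k$ and $s \in \Z$, let $z$ be the shift of $x_k$ with $z[s..s+c] = aWb$. The word of $\X_{k+1}$ with the run $(z,s,s+np_k+c)$ has the factor $(a+1)Wb$ at position $s$ and the factor $aW(b+1)$ at position $s+np_k$. Both have level $k+1$, by Lemma~\ref{raise}.

Take $s = bnp_k$ for $b = 0,\ldots,k$. By rigidity, all these runs belong to the same word, which is $x_{k+1}$ since it has $k+1$ at position 0. The last run ends with the letter $k+1$ at position $(k+1)np_k+c$, and the interiors of the runs cover the positions in between. This completes the induction and gives the recurrence. It also shows that every factor of $x_{k+1}$ either is a factor of $x_k$ or contains a word of level $k+1$ and length at most $c+1$.

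Now suppose some $A_k k$ has a forbidden factor $F$ of least period $p$, and let $j$ be least such that $F$ is a factor of $x_j$. Then $F$ contains a word of level $j$ and length at most $c+1$. As $|F| \geq 2p+c$, this word occurs again in $F$ at distance $p$. So $x_j$ has period $p$ by rigidity, contrary to Lemma~\ref{own}.
\end{proof}

\section{The exponents that admit a morphism}
\label{morphisms}

In this section $\w = \w_\alpha$ for an exponent $\alpha \geq 2$. If the letter $k$ occurs in $\w$, we let $C_k$ be the prefix ending at its first occurrence, and put $p_k = |C_k|$. Every suffix of $\w$ avoids the forbidden words, so it is lexicographically at least $\w$.

\begin{lemma}\label{prefix}\ %
\begin{enumerate}[(a)]
\item The longest prefix of $\w$ with period $p_k$ has length $f(p_k)-1$.
\item If $UU$ is a nonempty prefix of $\w$, then $U$ is an integer power of some $C_k$.
\end{enumerate}
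\end{lemma}

\begin{proof}
(a) The word $C_k^\omega$ is irreducible. A forbidden factor of it must contain $k$, so its period is a multiple of $p_k$. Hence the first forbidden factor ends at position $f(p_k)$.

(b) We may assume that $U$ is primitive. It is then smaller than its other conjugates, so it is a Lyndon word, and no proper nonempty prefix of it is also a suffix \cite[Chapter~5]{L}. Let $k$ be its last letter. If $|U| \geq f(p_k)-1$, then the factor $kU$ of $\w$ begins with a forbidden word, by (a). So $U$ is a prefix of $C_k^\omega$, and therefore $U = C_k$.
\end{proof}

When $\alpha$ has value $n+\theta$, with $n$ an integer and $0<\theta<1$, we write $f(p) = np + r(p)$. Then $1 \leq r(p) \leq p$ and $\theta p \leq r(p) \leq \theta p+1$.

\begin{lemma}\label{gap}
Suppose $\alpha$ has value $n+\theta$ as above. If $k+1$ occurs in $\w$ and $r(p_k) < p_k$, then $p_{k+1} \geq (2n-1+\theta)p_k$.
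\end{lemma}

\begin{proof}
Write $C = C_k$, and cut $C_{k+1}$ into blocks after each letter $\geq k$. For a block $D \neq C$, let $b(D)$ be the first position where $D$ and $C$ differ. By Lemma~\ref{prefix}, the blocks begin $C^n D_1$ with $b(D_1) = r(p_k)$. It is enough to find $n-1$ further blocks equal to $C$.

Let $D \neq C$ be a block, let $b = b(D)$, and let $t$ be the position of $D[b]$ in $\w$. Since $C[b] < D[b]$, there is a witness for $(t,C[b])$, of period $q$ and length at least $nq+1$. It is not a factor of $C$, so it contains the letter $k$ at position $t-b$, and $b \leq q$. The $q$ letters before $D$ therefore form a word $YX$, where $Y$ is a block beginning with $C[1..b]$ and $X$ is a possibly empty product of blocks. As $Y$ ends no earlier than $t-q$, periodicity shows that the sequence of blocks before $D$ ends with $X(YX)^{n-1}$.

Let $D_1,\ldots,D_m$ be the blocks after $C^n$, up to the next $C$ or the end. We claim that $b(D_1) > \cdots > b(D_m)$. If this holds as far as $D_i$, then $D_i$ differs from all earlier blocks. So for $D = D_{i+1}$ we have $X = \epsilon$ and $Y = D_i$, whence $b(D_{i+1}) < b(D_i)$.

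Suppose $D_m$ is the last block. Lowering its final letter to $k$ creates a forbidden suffix, so the lowered block equals an earlier block. But it still first differs from $C$ at $b(D_m)$, since $b(D_m) < p_k$. This contradicts the claim. Hence $C$ reappears, which settles the case $n=2$.

If $n \geq 3$, let $D$ be the first block after $D_1$ that is not $C$. Each block of $(YX)^{n-1}$ occurs at least twice before $D$, so none of them is $D_1$. Thus at least $n-1$ copies of $C$ separate $D_1$ from $D$.
\end{proof}

\begin{theorem}\label{classify}
Let $\alpha \geq 2$ be an exponent. Then $\w_\alpha$ is generated by iterating a morphism $\N^* \to \N^*$ if and only if $\alpha = n$ or $\alpha = n^+$ for an integer $n$.
\end{theorem}

\begin{proof}
The morphisms for $n$ and $n^+$ are those of \cite{GS}, where the proof is given for $n=2$. For $\alpha = n$, Lemma~\ref{prefix} shows that $C_{k+1}$ is $C_k^n$ with its last letter increased by 1. By induction, the morphism $h \mapsto 0^{n-1}(h+1)$ takes $C_k$ to $C_{k+1}$. For $\alpha = n^+$, the proof of Theorem~\ref{affine} gives
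\[C_{k+1} = R_{k,0}^n R_{k,1}^n \cdots R_{k,k}^n \cdot (k+1),\]
where $R_{k,b}$ is the conjugate of $C_k$ that begins with $b$ and ends with $k-b$, which is unique by rigidity. Let $\varphi(h) = R_{h,h}^n \cdot (h+1)$. Then $\varphi(C_0) = C_1$, and if $\varphi(C_{k-1}) = C_k$, then $\varphi(R_{k-1,b}) = R_{k,b}$, so $\varphi(C_k) = C_{k+1}$.

Conversely, let $\alpha$ have value $n+\theta$ with $0<\theta<1$, and suppose $\varphi$ generates $\w$. Let $\psi$ be a high power of $\varphi$. It maps prefixes of $\w$ to prefixes, so $\psi(C_k)^n$ is a prefix. By Lemma~\ref{prefix}, the word $\psi(C_k)$ is a power of some $C_{k'}$, and it equals $C_{k'}$ because $2n > \alpha$. Put $P_k = |\psi(C_k)|$ and $p = P_0$, which we can make as large as we like. Since $C_k^2$ is a prefix of $C_{k+1}$, we have $P_{k+1} > P_k$. So for large $p$, Lemma~\ref{gap} gives
\begin{equation}\label{ratio}
P_{k+1} \geq (2n-1+\theta)P_k.
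\end{equation}
Let $U = \psi(0)$ and $V = \psi(1)$, so that $\psi(C_1) = U^nV$. Then $|V| \geq (n-1+\theta)p > p$, and by Lemma~\ref{prefix} the words $U$ and $V$ first differ at position $r(p)$.

Let $N = n+1$, let $m \geq 1$ be least with $r(N^m) < N^m$, and put $d = N^m - r(N^m)$. By minimality, powers of exponent $N - N^{1-m}$ are allowed, so
\[\theta \geq 1 - N^{1-m} \qquad\text{and}\qquad 1 \leq d \leq n.\]
For $k < m$, the word $C_{k+1}$ is $C_k^N$ with its last letter increased by 1. Thus $p_m = N^m$, and the nonzero letters of $C_m$ are at the multiples of $N$. Write $C_m = B\,0^d\,m$. By Lemma~\ref{prefix}, the word $\w$ begins with $C_m^n B$, followed by a nonzero letter at a position $t$ not divisible by $N$. This letter is 1, because a witness of period $q$ for $(t,1)$ would force $N$ to divide both $t-q$ and $t-2q$. Applying $\psi$ to $C_m^n B 1$ and using Lemma~\ref{prefix} again, we get
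\begin{equation}\label{balance}
r(P_m) = |\psi(B)| + r(p).
\end{equation}

First suppose $m=1$, so that $B = 0^{n-d}$. Letting $p \to \infty$ in \eqref{ratio} and \eqref{balance} gives
\[\theta(2n-2+\theta) \leq n-d = r(N)-1 \leq \theta(n+1).\]
This forces $n=2$, $d=1$ and $\theta < 1/2$, so $f(1),f(2),f(3)$ are $3,5,8$. The word $0010010110010011$ is then irreducible, and its factors have exponent at most $7/3$, so it is a prefix of $\w$. Its suffix $10010011$ has image $V(UUV)^2V$, which has period $P_1$ on its first $|V|+2P_1+r(p)-1$ letters. By \eqref{balance}, we have $f(P_1) = 2P_1+p+r(p)$. Hence $|V| \leq p$, a contradiction.

Now suppose $m \geq 2$, so that $\theta \geq n/(n+1)$. As $B0$ is a prefix of $C_{m-1}^N$, equation \eqref{balance} gives $\theta P_m \leq NP_{m-1}$, and so $\theta(2n-1+\theta) \leq n+1$. For $n \geq 3$ this is false, since the left side is at least
\[\theta(n+2+\theta) \geq n+1-\frac{1}{n+1}+\frac{n^2}{(n+1)^2}.\]
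For $n=2$ it implies $\theta < 8/9$, so $m=2$ and $B = 001001\,0^{2-d}$. Then
\[\theta(3+\theta)P_1 \leq r(P_2) \leq 2P_1 + (3-d)p \leq (3-d/3)P_1.\]
Since $\theta \geq (r(9)-1)/9 = (8-d)/9$, this fails for both $d=1$ and $d=2$.
\end{proof}

\section{More about the word \texorpdfstring{$\w_{5/2}$}{w(5/2)}}
\label{fivehalves}

From now on $f(p) = \lceil 5p/2 \rceil$. We will write down a prefix of $\w_{5/2}$ in compressed form. The next lemma reduces the search for forbidden factors in it to a local check. Call a witness \emph{tight} if its least period does not extend to the preceding letter of the word, when there is one.

\begin{lemma}\label{local}
Let $v$ be a finite word whose last letter occurs only once, and suppose a tight witness has been chosen for every pair $(t,d)$ with $d < v[t]$. If $v$ has a forbidden factor, then it has a maximal factor $\Phi = v[h..t+q-1]$ of some period $q$, with $|\Phi| \geq f(q)$, such that $v[t+q] < v[t]$ and the witness for $(t,v[t+q])$ starts before $h$.
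\end{lemma}

\begin{proof}
Let $q$ be the smallest period of a forbidden factor, and let $\Phi = v[h..t+q-1]$ be the leftmost maximal factor of period $q$ and length at least $f(q)$. It is not a suffix of $v$, and $v[t+q] \neq v[t]$.

Suppose $v[t+q] > v[t]$, and let $p$ be the least period of the witness for $(t+q,v[t])$. By tightness, $p \neq q$. Write $\{p,q\} = \{m,M\}$ with $m<M$. The word $v' = v[1..t+q-1]\,v[t]$ has suffixes of lengths $f(m)$ and $f(M)$ with periods $m$ and $M$. If $M<2m$, then $v'[i-m] = v'[i] = v'[i-M]$ for the last $f(m)-m$ positions $i$. This gives a forbidden factor of $v$ with period $M-m < q$, which is impossible. If $M \geq 2m$, then $f(m)+M \leq f(M)$, so the shorter suffix has a copy in $v$ starting $M$ places earlier. By the choice of $\Phi$, we have $m=q$, and this copy lies in $\Phi$. The last $f(q)+p$ letters of $v'$ then have periods $p$ and $q$, so the witness has period $\gcd(p,q)<p$, a contradiction.

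Hence $v[t+q]<v[t]$. Suppose the witness for $(t,v[t+q])$ starts at $s \geq h$ and has least period $p$. It equals $v[s+q..t+q]$, so $p \geq q$. The word $v[s..t-1]$ has length at least $2p$ and periods $p$ and $q$, so $p=q$ by the theorem of Fine and Wilf. But then $v[t+q] = v[t-q] = v[t]$, a contradiction.
\end{proof}

The names introduced below are local to this section. Our word is made of \emph{blocks}, each consisting of a 2 followed by a binary word. With $\sigma = 001001011$ and $\tau = 0010011$, they are
\begin{align*}
a &= 2\sigma\tau\tau, & c &= 2\sigma 0100100, & o &= 20,\\
a_2 &= 21\tau\tau 00, & a_3 &= 20100100, & a_5 &= 20011\tau 001001,\\
a_6 &= 2001011\tau\tau, & a_8 &= 2\tau\tau 0011, & a_{14} &= 2\sigma 001100,\\
a_{15} &= 2\sigma 0010110100100, & a_{19} &= 2\sigma\tau 0100100, & a_{21} &= 2\sigma\tau 0011,\\
a_{22} &= 2\sigma\tau 001011\tau\tau, & c_{13} &= 2\sigma 011, & c_{16} &= 2\sigma 010011\tau 001011\tau\tau,\\
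c_{17} &= 2\sigma 01001011\tau\tau,
\end{align*}
together with $a_i = a[1..i-1]$ for $i = 4,7,9,10,11,13,16,17,18,20,23,24$ and $c_i = c[1..i-1]$ for $i = 12,14,15$. Informally, $a_i$ is what the greedy algorithm produces when the $i$th letter of $a$ is unavailable, and likewise for $c_i$.

No block has a forbidden factor. In a block followed by a 2, every pair $(t,d)$ with $t>1$ and $d$ smaller than the letter at position $t$ has a tight binary witness, apart from the following \emph{exceptional} pairs: $(i,a[i])$ for $a_i$; $(12,0)$ for $c$; both $(12,0)$ and $(i,c[i])$ for $c_i$; and both $(3,0)$ and $(3,1)$ for $o$.

Witnesses for the exceptional pairs arise as follows. Suppose a primitive word $P$ shares a suffix of length exactly $\ell$ with the text before it, and the text starting at $P$ first departs from $P^\omega$ at its letter number $f(|P|)-\ell$, where it has a larger letter. Then we have a tight witness at that position. We record this situation by writing $[P]_\ell$ in place of $P$, or $[P]^2_\ell$ in place of $PP$. The common cases $P=a$ and $P=Q=aac$ are listed in Table~\ref{short}, and are left unmarked afterwards.

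\begin{table}[H]
\begin{center}
\begin{tabular}{|l|l||l|l|}\hline
preceding block & continuation & preceding block & continuation\\ \hline\hline
any ending in 0 & $[a]^2_0\,c$ & $a_9,c_{12},c_{14},o$ & $[Q]^2_1\,a\,a_8$\\
$a_5,a_{10},a_{17},a_{24}$ & $[a]^2_1\,a_{11}$ & $a_4$ & $[Q]^2_2\,a\,a_7$\\
$a_{11},c_{13}$ & $[a]^2_3\,a_9$ & $a_2,a_{13},a_{14},a_{20}$ & $[Q]^2_3\,a\,a_6$\\
$a_8,a_{21}$ & $[a]^2_5\,a_7$ & $c_{15}$ & $[Q]^2_4\,a\,a_5$\\
$a_{18}$ & $[a]^2_{10}\,a_2$ & $a_7$ & $[Q]^2_5\,a\,a_4$\\
$a_6$ & $[a]_{20}\,a_{16}$ & $a_{16},a_{23}$ & $[Q]^2_6\,a\,a_3$\\
$a_{22},c_{16}$ & $[a]_{21}\,a_{15}$ & $a_3$ & $[Q]^2_7\,a\,a_2$\\
$c_{17}$ & $[a]_{22}\,a_{14}$ & $a_{19}$ & $[Q]^2_{10}\,a_{23}$\\
 & & $a_{15}$ & $[Q]^2_{14}\,a_{19}$\\ \hline
\end{tabular}
\end{center}
\caption{The standard witnesses of periods $|a|=24$ and $|Q|=65$.}
\label{short}
\end{table}

Table~\ref{long} defines words $v_1,v_2,v_3$ and marks all the other witnesses. It was computed by hand and has not been checked by machine; the proof below explains how to check it.

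{\small
\renewcommand{\arraystretch}{1.25}
\begin{longtable}{|c|>{\raggedright\arraybackslash}p{0.7\textwidth}|r|}
\hline name & word & length\\ \hline\hline \endhead
$X$ & $Q^2 a\,a_6\,a\,a_{16}$ & 214\\
$Y$ & $Q^2 a\,a_3$ & 162\\
$Z$ & $Q^2 a\,a_2$ & 172\\
$H$ & $Q^2 a\,a_7$ & 160\\
$I$ & $Q^2 a\,a_4$ & 157\\
$M$ & $Q^2 a_{19}$ & 154\\
$N$ & $Q^2 a_{23}$ & 152\\
$L$ & $MNYZX$ & 854\\ \hline
$W$ & $aa\,a_7\,[IH]^2_{30}\,Q\,aa\,c_{16}\,a\,a_{15}$ & 891\\
$B$ & $Q^2 a\,a_8 W$ & 1064\\
$V$ & $aa\,a_{11}\,aa\,a_9 B$ & 1178\\
$G$ & $[YZX]^2_8\,YQ\,a\,a_{15}$ & 1370\\
$R$ & $MNG$ & 1676\\
$R'$ & $[XYZ]^2_{42}\,X a_{18}\,aa\,a_2$ & 1393\\
$S'$ & $[R]^2_{47}\,MNYZQ^2 a_{21}$ & 4143\\
$S$ & $S'W$ & 5034\\
$T'$ & $[S]^2_{905}\,LYZXY a\,a_{24}$ & 11679\\
$T$ & $T'V$ & 12857\\ \hline
$K$ & $a_{23}\,G\,[R]_{1392}\,LYQ\,a\,a_{17}V$ & 5367\\
$K_1$ & $[T]^2_{1194}\,SM a K$ & 36293\\
$K_2$ & $[T]^2_{1187}\,SM aa\,a_6\,a\,a_{16}$ $[YZX]^2_{84}\,Y a\,a_4$ $[HI]^2_{34}\,Q\,aa\,c_{12}B$ & 34117\\
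$K_3$ & $[T]^2_{1066}\,SMQ^2\,[a_{23}]^2_6\,a_5V$ & 32272\\
$U$ & $K_1K_2K_3$ & 102682\\ \hline
$D$ & $[T]^2_{1178}\,SM aa\,c_{15}\,Q^2 a\,a_5V$ & 32314\\
$E$ & $a_{22}\,a\,a_{15}\,[S]^2_{77}\,RMNYZQVD$ & 46025\\
$U_1$ & $[U]^2_{1196}\,K_1TLQ^2a_{11}\,aa\,a_9B$ $[T]^2_{1130}\,SMQ\,aE$ & 333644\\
$U_2$ & $[U]^2_{1202}\,K_1TLQ^2a_5V$ & 256694\\
$F$ & $a_2\,[XYZ]^2_{18}\,Xa\,[a_{18}]_{10}\,a_{16}$ $[YZX]^2_{25}\,YQE$ & 48732\\
$U_3'$ & $[U_1]^2_{46025}\,UTSMQ\,a_5V$ & 789276\\
$U_3$ & $U_3'\,[U_2]^2_{1271}\,UTS^2LYZXQF$ & 1478470\\ \hline
$F_1$ & $aa\,a_4\,[HI]^2_{27}\,Q^2F$ & 49547\\
$F_2$ & $a_{10}V\,[T]^2_{1180}\,SM aa\,c_{13}\,aa\,a_9B$ $[T]^2_{1124}\,SMQF_1$ & 113784\\
$F_3$ & $a_{20}\,[XYZ]^2_{12}\,Xa\,a_{24}V$ $[T]^2_{1231}\,SMF_2$ & 147240\\
$U_4'$ & $[U_3]^2_{48803}\,U_1^2TS^2M aa\,c_{17}\,a\,a_{14}$ $[XYZ]^2_7\,Xaa\,a_5V$ $[U_1]^2_{1220}\,UK_1T^2LVD$ & 4516304\\
$U_4$ & $U_4'\,[U_1]^2_{33498}\,UT^2S'aa\,a_7(IH)^2Q\,a\,a_8W$ $[T]^2_{1004}\,SMNQF_3$ & 5496177\\ \hline
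$J$ & $a_{17}V\,[K_2K_3K_1]^2_{1194}\,K_2TRLYZQ$ $[Q\,a\,a_6\,a\,a_{16}]^2_6\,Q\,[a_4]_2\,a_3$ $[ZXY]^2_8\,ZQ\,a\,a_5V$ $[U_1]^2_{1288}\,UK_1T^2MNYZQ^2\,[a\,a_6]^2_0\,K$ $[K_2K_3K_1]^2_{5387}\,K_2T'aa\,a_{11}\,aa\,a_9\,aF_3$ & 1496130\\
$J_1$ & $a_9B\,[T]^2_{1072}\,SMNJ$ & 1528256\\
$J_2$ & $a\,a_{16}\,[YZX]^2_{39}\,YQ\,a_8W$ $[T]^2_{910}\,SMNYJ$ & 1529618\\
$\Lambda$ & $U_3U_3'U_2$ & 2524440\\ \hline
$U_5'$ & $[U_4]^2_{147240}\,\Lambda K_1K_2SLQ\,aE$ $[U_1]^2_{46120}\,UTS'aa\,a_7\,[IH]^2_{30}$ $[Q\,aa\,c_{16}\,a\,a_{15}]^2_5\,Q\,a\,a_8W$ $[T]^2_{1013}\,SMNQ\,a_{11}\,aa\,a_9B$ $[T]^2_{1130}\,SMQ\,aE$ $[U_1]^2_{78217}\,K_1K_2TSMQ^2F_3$ & 15440647\\ \hline
$U_5$ & $U_5'\,[U_4]^2_{147311}\,\Lambda K_1K_2SMNYZQ^2a\,a_6\,[a\,a_{16}]^2_0\,F_3$ $[U_4]^2_{147246}\,\Lambda K_1K_2SLQJ_2$ & 44303793\\ \hline
$U_6$ & $[U_5]^2_{1496136}\,U_5'U_4'U_1^2\,[T]^2_{1194}\,SM a\,a_{23}YZXa\,a_2$ $[XYZ]^2_{48}\,Xc\,[Q]^2_{17}\,a_{16}$ $[YZX]^2_{15}\,YQ\,a\,a_8W$ $[T]^2_{1006}\,SMNQ\,a_{18}\,aa\,a_2$ $[R']^2_{89}\,XYZaa\,c_{12}B$ $[K_3K_1K_2]^2_{1126}\,K_3TSF_1$ $[U_4]^2_{49561}\,\Lambda UK_1K_2LQ\,aa\,[c]^2_0\,J_1$ & 124826968\\ \hline
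$\Omega$ & $U_5U_5'U_3'U_2K_1K_2TS^2LYZX$ & 60885147\\ \hline
$v_1$ & $(2^{-1}a)\,[a]_{23}\,a_{13}$ $[XYZ]^2_5\,XW$ $[S]^2_{891}\,LYZXYaa\,c_{14}B$ $[T]^2_{1067}\,SMNE$ $[U_3]^2_{46031}\,U_1^2T^2Ma\,a_{24}V$ $[T]^2_{1232}\,SMJ_1$ & 5302575\\ \hline
$v_2$ & $[U_6]^2_{1528266}\,\Omega Q\,a_6\,a\,a_{16}$ $[YZX]^2_{60}\,YF_1$ $[U_4]^2_{49554}\,\Lambda UK_1K_2L$ $[R]^2_6\,MNYZQ^2a\,a_6\,a_{17}V$ $[K_2K_3K_1]^2_{1214}\,K_2TRLYZXQF_2$ $[U_4]^2_{113794}\,\Lambda USRMNQ^2a\,oB$ $[T]^2_{1065}\,SMNa_{24}V$ $[T]^2_{1201}\,SMJ_2$ $[U_5]^2_{1529628}\,U_5'U_4'U_1(U_1D^{-1})T^2S'aa\,a_7IHQ\,aa\,a_3$ $[ZXY]^2_{32}\,ZQ\,a_5V$ $[U_2]^2_{1264}\,UTS^2LYZXQJ_1$ & 451276973\\ \hline
$v_3$ & $[U_6]^2_{1528273}\,\Omega\,aa\,c_{16}\,a\,a_{15}$ $[S]^2_{144}\,RMNYZaa\,a_9B$ $[T]^2_{1120}\,SMQ\,aa\,a_8W$ $[T]^2_{934}\,SMNQ^2a$ & 310615858\\ \hline
\caption{The prefix $v_1v_2v_3$ of $\w_{5/2}$, with its witnesses.}
\label{long}
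\end{longtable}}

\begin{theorem}\label{three}
The word $v = v_1v_2v_3\,3$ is a prefix of $\w_{5/2}$. Thus the letter 3 occurs in $\w_{5/2}$, first at position $767\,195\,407$.
\end{theorem}

\begin{proof}
Each mark is checked by comparing two suffixes and adding lengths. For example, $S'$ is always preceded by $c_{16}\,a\,a_{15}$ or $a_{22}\,a\,a_{15}$, while $R$ ends with $c\,a\,a_{15}$, so the common suffix has length $24+23=47$. Also $R$ begins with $MNYZQ^2a$, and
\[f(|R|)-47 = 4143 = 2|R| + |MNYZQ^2| + 21,\]
so $[R]^2_{47}$ supplies the witness for $a_{21}$. Every other mark is followed in the same way by a prefix of its bracketed word, and then by the block it accounts for. The bracketed words are primitive, since each of them, read cyclically, contains some block or pair of adjacent blocks exactly once. Every exceptional pair not accounted for by a mark is accounted for by Table~\ref{short}. For the last mark we have
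\[f(|T|)-934 = 31209 = 2|T| + |SMNQ^2a| + 1,\]
so it excludes the 2 that would begin the next block. Thus $v$ is irreducible, with tight witnesses.

Suppose $v$ has a forbidden factor, and take $\Phi$, $q$ and $t$ from Lemma~\ref{local}. Since the blocks have no forbidden factors, every $q$ consecutive letters of $\Phi$ include a 2. So the witness at $t$ contains a 2, and it belongs to an exceptional pair of the block $y$ containing position $t-1$. By periodicity, $\Phi$ contains $\xi y \xi$, where $\xi$ is a product of blocks and $|\xi y| = q$. After $\xi y\xi$, it continues with a copy of the part of $y$ before position $t$, which has at most $\min(|y|,23)$ letters, and then stops.

First suppose that $\xi y \xi$ is preceded by a block $y' \neq y$, and let $\ell < |y|$ be the length of their longest common suffix. From $|\Phi| \geq 5q/2$ we get
\begin{equation}\label{near}
\ell + \min(|y|,23) \geq \tfrac12|\xi| + \tfrac32|y|,
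\end{equation}
so $|\xi| < |y|$ and $\ell \geq |y|/2$. Assume $\xi \neq \epsilon$. If $|y| > 24$, then $y$ is $a_{22}$, $c_{16}$ or $c_{17}$, and is followed by $a$. The right side of \eqref{near} is then at least 60, while $\ell \leq 30$, which is impossible. If $|y| \leq 24$, then $\xi y \xi$ has no block $a$. The maximal stretches of three or more blocks other than $a$ are
\[c\,a_{19}a_9,\quad c\,a_{19}a_{10},\quad c\,a_{23}a_{17},\quad c\,a_{23}a_{22},\quad c\,a_{23}a_{24},\quad c\,a_{23}a_{23}a_5,\quad c\,a_4a_3,\quad cc\,a_9,\]
and none contains a factor of this form. So $\xi = \epsilon$. The adjacent pairs $y'y$ with $y \neq a$ and $\ell \geq |y|/2$ are $a\,a_6$, $a\,a_{22}$, $a\,c_{17}$, $a\,a_{18}$ and $c\,a_4$. In the first three cases $|\Phi|$ is at most $46$, $79$ and $70$, whereas $f(q)$ is $53$, $93$ and $80$. In the last two, $\Phi$ is the repetition marked $[a_{18}]_{10}$ or $[a_4]_2$, and has length $f(q)-1$.

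Now suppose that $\xi y\xi$ is preceded by $y$. Then the witness at $t$ contains an earlier copy of $y$ at distance $q$, and the words $v[1..t-1]$ and $v[1..t-q-1]$ share a suffix of length at least $q/2$. No witness of Table~\ref{short} contains such a copy. For each marked witness, we compare the blocks before $y$ with the blocks before the copies of $y$ in the bracketed word. The shared suffix never exceeds 154 letters, the maximum being reached by $y=a_{19}$ at $[U_4]^2_{49554}$. Hence $q \leq 308$. The marks with a copy of $y$ this close are the following.
\[
\begin{array}{l|c|c|c||l|c|c|c}
\text{mark} & y & q & \text{suffix} & \text{mark} & y & q & \text{suffix}\\ \hline
{[T]^2_{1066}} & a_{23} & \mathbf{22} & 28 & [U_2]^2_{1271} & a_2 & 297 & 1\\
{[K_2K_3K_1]^2_{1194}} & a_6 & \mathbf{149} & 100 & [U_4]^2_{147246} & a_{16} & 104 & 39\\
{[U_1]^2_{1288}} & a_6 & \mathbf{45} & 29 & [U_5]^2_{1496136} & a_2 & 256 & 31\\
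{[U_1]^2_{46120}} & c_{16} & \mathbf{203} & 133 & [XYZ]^2_{48} & c & \geq 101 & 11\\
{[U_4]^2_{147311}} & a_{16} & \mathbf{39} & 39 & [U_6]^2_{1528266} & a_6 & 125 & 5\\
{[U_4]^2_{49561}} & c & \mathbf{17} & 11 & [U_4]^2_{49561} & c & \geq 82 & 11
\end{array}
\]
On the right, the shared suffix is shorter than $q/2$. On the left, the repetition of period $q$ is itself marked in Table~\ref{long}, so $|\Phi| = f(q)-1$. Every case contradicts $|\Phi| \geq f(q)$, so $v$ has no forbidden factor.
\end{proof}

\section{Further questions}

The main remaining question is whether $\w_\alpha$ contains every letter for every $\alpha \geq 2$. We cannot decide this for any exponent of non-integer value, and in particular the question for $5/2$ raised in \cite{GS,RS} stays open. Lemma~\ref{irred} supplies an irreducible candidate $A_k k$ for every $k$, and by Lemma~\ref{own} it can fail only by containing a long power of a word whose repetition lies outside the tower. The factor $01010$ is the first example of this for $\alpha = 5/2$. Does such a failure eventually occur for every non-integer exponent?

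Our proof of Theorem~\ref{classify} depends on the square prefixes of $\w_\alpha$, which do not exist when $\alpha<2$. The word $\w_{3/2}$ is a morphic image of a fixed point over a larger alphabet \cite{RS}. Is there any $\alpha$ with $1<\alpha<2$ for which $\w_\alpha$ is itself generated by iterating a morphism?

\end{document}
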